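# Epidemics with partial immunity have arbitrary phase diagrams on periodic graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the partial immunization process, a vertex of a graph is infected for the first time at rate $\lambda$ per infected neighbour, is reinfected at rate $\mu$ per infected neighbour, and recovers at rate $1$. Stacey conjectured in 2003 that, on every graph, the survival probability is non-decreasing in $\lambda$ and $\mu$. We disprove this conjecture in each parameter. More precisely, take any two disjoint compact subsets of $(1,\infty)\times(0,1)$. For every large $n$, we construct a $\mathbb Z^2$-periodic graph on which the process with rates $(a/n,b/n)$ survives with positive probability when $(a,b)$ is in the first set, and dies out when $(a,b)$ is in the second. In particular, the number of phase transitions can be arbitrarily large. We deduce that the known comparisons between ordered pairs of rates are the only ones that hold for all graphs and all recovery rates.

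## 1 Introduction

For many diseases, a first infection lowers the susceptibility of the host without suppressing it [GWM04]. The simplest spatial model of this effect is a contact process with a rate $\lambda$ for first infections and a rate $\mu$ for reinfections. It was introduced by Grassberger, Chaté and Rousseau [GCR97] and by Durrett and Schinazi [DS00]. It is called the *partial immunization process*, the *three state contact process* or the *SIRI epidemic*. Stacey [Sta03] proved that strong survival on $\mathbb Z^d$ depends only on $\mu$, and studied the phase diagram on homogeneous trees.

The model interpolates between the SIR epidemic ($\mu=0$) and the contact process ($\mu=\lambda$). In both, a larger infection rate makes survival more likely, so a single critical value separates extinction from survival. Stacey conjectured that the survival probability is non-decreasing in $\lambda$ and $\mu$ on any graph (Conjecture 5.2 in [Sta03]; see also [Tzi19]). The closest earlier work is that of Tzioufas [Tzi19]. Improving a result of Stacey, he showed that the basic coupling compares $(\lambda,\mu)$ with larger rates $(\lambda',\mu')$ when $\mu'\geq\lambda$. He also proved the conjecture on the half-line when infection travels in one direction only. On undirected graphs, these results leave open the comparison of nearby rates with $0<\mu<\lambda$, which is the regime of partial immunity.

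Our goal is to show that, in this regime, the conjecture fails and the phase diagram can be prescribed on arbitrary compact sets, after a scaling of the rates. We replace the edges of $\mathbb Z^2$ by copies of a finite graph which lets the epidemic through only for the desired parameters. Specially built graphs have given counterexamples to monotonicity for competing growth models [DH06, CS21]. Multiple transitions in a mutation rate are studied for another epidemic model in [BL26]. Here there is a single infection, and the parameters that we increase are its own transmission rates.

The proof borrows several classical ideas. We measure time by the accumulated infection pressure, as in [Sel83], and use random time changes of Poisson processes [EK86]. We treat the outbreak in a group as a single unit, as in [BMS97]. The deterministic size of such an outbreak under partial immunity was computed in [Kat10]. Combining unreliable elements in series and in parallel goes back to [MS56]. The new ingredient is a finite graph which transmits the infection only if the infection is *not too contagious*.

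Section 2 defines the process and recalls the known comparisons. Section 3 states Theorem 1, on prescribed phase diagrams, and Theorem 2, on the comparisons valid for all graphs. Section 4 explains the mechanism and the scope of these results. Section 5 contains the construction and the proofs. Appendices A and B give two standard arguments.

## 2 Description of the model

### 2.1 A general setting

Let $G$ be a connected, simple, undirected graph of bounded degree. Each vertex is *naive*, *infected* or *recovered*. The transitions are the following.

- **First infection.** Each infected vertex infects each naive neighbour at rate $\lambda>0$.
- **Reinfection.** Each infected vertex infects each recovered neighbour at rate $\mu\geq0$.
- **Recovery.** Each infected vertex becomes recovered at rate $1$.

Thus every infection is transmitted along a definite edge. We write $N_x(t)$ for the number of infected neighbours of $x$ at time $t$.

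Unless stated otherwise, the vertices of a finite non-empty set $A$ are initially infected and all others are naive. The process does not explode, by comparison with a Yule process. It *survives* if some vertex is infected at every time. Almost surely, this happens if and only if infinitely many vertices are eventually infected. We denote the survival probability by $\theta_G(\lambda,\mu;A)$.

**Conjecture (Stacey).** *If $\lambda\leq\lambda'$ and $\mu\leq\mu'$, then $\theta_G(\lambda,\mu;A)\leq\theta_G(\lambda',\mu';A)$.*

Two cases are known on all graphs; see [Sta03, Tzi19, Kuu82] and Appendix A.

**Proposition 1.** *The conjectured inequality holds if, in addition, $\lambda\leq\mu'$ or $\mu=0$.*

### 2.2 The weak-contact setting

We work with rates
$$\lambda=\frac an,\qquad \mu=\frac bn,\qquad (a,b)\in\mathcal Q:=(1,\infty)\times(0,1),$$
where $n$ is a large integer. In a clique of $n$ vertices, the infection is then supercritical among naive vertices and subcritical among recovered ones.

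A graph is *periodic* if it is connected and locally finite, and if $\mathbb Z^2$ acts freely on it by automorphisms with finitely many orbits. Such a graph has bounded degree.

## 3 Main results

### 3.1 Prescribed phase diagrams

**Theorem 1.** *Let $\mathcal K_s$ and $\mathcal K_e$ be disjoint non-empty compact subsets of $\mathcal Q$. For every large enough $n$, there is a periodic graph $G_n$ such that, for every finite non-empty set $A$,*
$$\theta_{G_n}\Big(\frac an,\frac bn;A\Big)>0\quad\text{for all }(a,b)\in\mathcal K_s,\qquad\qquad \theta_{G_n}\Big(\frac an,\frac bn;A\Big)=0\quad\text{for all }(a,b)\in\mathcal K_e.$$

Choosing finite sets whose points alternate along a line gives the following.

**Corollary 2.** *Stacey's conjecture is false. For every $k$, there are a periodic graph, a rate $\mu>0$ and rates $\lambda_1<\dots<\lambda_{2k}$ such that the process with rates $(\lambda_j,\mu)$ survives with positive probability for odd $j$, and dies out almost surely for even $j$. The same alternation can occur when $\mu$ increases with $\lambda$ fixed, and when both rates increase with $\mu/\lambda$ fixed.*

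**Remark:** Multiplying both infection rates by a constant amounts to dividing the recovery rate by that constant. Hence faster recovery can turn extinction into survival.

### 3.2 Comparisons valid on every graph

**Theorem 2.** *Let $0<\lambda\leq\lambda'$ and $0\leq\mu\leq\mu'$, with $(\lambda,\mu)\neq(\lambda',\mu')$.*

1. *If $\lambda\leq\mu'$ or $\mu=0$, then $\theta_G(\varepsilon\lambda,\varepsilon\mu;A)\leq\theta_G(\varepsilon\lambda',\varepsilon\mu';A)$ for all $G$, $A$ and $\varepsilon>0$.*
2. *Otherwise, for every small enough $\varepsilon>0$, there is a periodic graph $G$ such that $\theta_G(\varepsilon\lambda,\varepsilon\mu;A)>0=\theta_G(\varepsilon\lambda',\varepsilon\mu';A)$ for all $A$.*

**Remark:** The first point is Proposition 1. The second shows that its hypothesis is also necessary for a comparison valid on all graphs and at all recovery rates.

## 4 Discussion

### 4.1 How a more contagious infection can spread less

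An attempt to infect a vertex that is already infected is wasted. Outbreaks in the surroundings of a vertex therefore keep it infected for longer when they occur one after another than when they occur together.

Consider a vertex, the *hub*, weakly attached to many cliques, the *reservoirs*. Each reservoir can sustain only one large outbreak. Suppose that an outbreak in a further clique sends a few infections to each reservoir.

- If the infection is very contagious, all reservoirs have their outbreak at about the same time. The hub is infected during one short period, after which the reservoirs are subcritical.
- If the infection is less contagious, some reservoirs escape. The hub starts outbreaks in a few of them, these reinfect the hub, and the cycle repeats. The hub is infected for a much longer total time.

A last clique, attached only to the hub, is reached in the second case and not in the first.

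### 4.2 Conclusion and perspectives

Under partial immunity, a single epidemic threshold need not exist, even on an undirected periodic network with identical individuals and identical edges. Our graphs have large degrees, and the rates are correspondingly small. They are neither trees nor vertex-transitive. We do not decide monotonicity within these two classes, and in particular not on the nearest-neighbour lattice $\mathbb Z^d$. Theorem 1 shows that a proof for the lattice must use more than periodicity and polynomial growth.

## 5 Construction of the graph and proofs

Set $\mathcal K=\mathcal K_s\cup\mathcal K_e$. The integer $n$ is always large, and all estimates are uniform in $(a,b)\in\mathcal K$. The letter $c$ denotes positive constants that depend only on $\mathcal K_s$ and $\mathcal K_e$ and may change between occurrences.

### 5.1 Construction of the graph $G_n$

#### 5.1.1 Coordinates on the parameter set

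Fix $\kappa_*\in(1,2)$ such that $\kappa_*b<1$ on $\mathcal K$. For $\kappa\in\{1,\kappa_*\}$ and $v\geq0$, let
$$i_\kappa(v)=\kappa(1-e^{-av})-\frac{1-e^{-bv}}{b}.$$
The derivative $\kappa ae^{-av}-e^{-bv}$ is positive at $0$ and changes sign once. Also $i_\kappa(\infty)=\kappa-1/b<0$. So $i_\kappa$ has a unique positive zero $y_\kappa$, which is simple and depends continuously on $(a,b)$. By compactness,
$$i_\kappa(v)\geq c\min(v,y_\kappa-v)\ \text{ on }[0,y_\kappa],\qquad i_\kappa(v)\leq-c(v-y_\kappa)\ \text{ on }[y_\kappa,y_\kappa+1].\tag{1}$$
Define
$$\Phi_\kappa(a,b)=(a-1/\kappa)\,y_1>0 .$$
The continuous map $\Phi=(\Phi_1,\Phi_{\kappa_*})$ is injective. Indeed, the difference of its coordinates determines $y_1$, and then $\Phi_1$ determines $a$. The equation $i_1(y_1)=0$ determines $b$, because $\int_0^{y_1}e^{-bv}\,dv$ is strictly decreasing in $b$.

Use the maximum norm on $\mathbb R^2$. Choose $\rho>0$ such that $3\rho$ is smaller than the distance between $\Phi(\mathcal K_s)$ and $\Phi(\mathcal K_e)$, and smaller than every coordinate of every point of $\Phi(\mathcal K)$. Cover $\Phi(\mathcal K_s)$ by finitely many balls of radius $\rho$ centred in it, and double their radii. We obtain finitely many squares $\prod_\kappa[\varphi_\kappa^-,\varphi_\kappa^+]\subset(0,\infty)^2$ with two properties.

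- If $(a,b)\in\mathcal K_s$, some square satisfies $\varphi_\kappa^-+\rho\leq\Phi_\kappa\leq\varphi_\kappa^+-\rho$ for both values of $\kappa$.
- If $(a,b)\in\mathcal K_e$, every square satisfies $\Phi_\kappa\leq\varphi_\kappa^--\rho$ or $\Phi_\kappa\geq\varphi_\kappa^++\rho$ for some $\kappa$.

#### 5.1.2 Gates

Set
$$K=\lfloor n^{1/100}\rfloor,\qquad L=\lceil(\log n)^2\rceil,\qquad m=\lfloor n/(\log n)^3\rfloor,\qquad J=\lceil(\log n)^{7/2}\rceil .$$
A *$\kappa$-clique* is a complete graph on $\lfloor\kappa n\rfloor$ vertices. From now on, "clique" refers only to the cliques introduced in the construction.

A *link of multiplicity $q$* from a clique $C$ to a clique $C'$ is a set of undirected edges between them. Each vertex of $C$ has exactly $q$ neighbours in $C'$, and each vertex of $C'$ has at most $2q$ neighbours in $C$. Such a link is obtained by assigning the vertices of $C'$ in cyclic order.

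A *gate* has two parameters, $\kappa\in\{1,\kappa_*\}$ and $\varphi>0$. It contains two distinguished $1$-cliques, its *entrance* and its *exit*. Its *test links* have multiplicity $\lceil\log n/(100\varphi)\rceil$ and its *strong links* have multiplicity $L$. There are two kinds of gates.

- **Direct gate.** Take $1$-cliques $C_0,\dots,C_K$ and $\kappa$-cliques $C'_1,\dots,C'_K$. For each $j$, put a test link from $C_{j-1}$ to $C'_j$ and a strong link from $C'_j$ to $C_j$. The entrance is $C_0$ and the exit is $C_K$. We call the gate *open* if $\Phi_\kappa\geq\varphi+\rho$, and *closed* if $\Phi_\kappa\leq\varphi-\rho$.
- **Inverting gate.** Besides the entrance and the exit, take $K$ $\kappa$-cliques, the *reservoirs*, and one vertex $h$, the *hub*. Put a test link from the entrance to each reservoir. Join $h$ to $m$ vertices of each reservoir and to $m$ vertices of the exit. These vertices are the *ports*. We call the gate *open* if $\Phi_\kappa\leq\varphi-\rho$, and *closed* if $\Phi_\kappa\geq\varphi+\rho$.

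#### 5.1.3 Blocks

For each square of Section 5.1.1, form a *branch* of four gates, the exit of each being the entrance of the next. The first two are direct gates with parameters $(\kappa,\varphi_\kappa^-)$, for $\kappa=1,\kappa_*$. The last two are inverting gates with parameters $(\kappa,\varphi_\kappa^+)$, for $\kappa=1,\kappa_*$.

Identify the first entrances of all branches into one clique $T^-$, and their last exits into one clique $T^+$. The resulting graph is a *block*. The cliques $T^\pm$ are its *terminals*, and its other vertices form its *interior*. On $\mathcal K_s$, some branch has four open gates. On $\mathcal K_e$, every branch has a closed gate.

To build $G_n$, take a $1$-clique $T_z$ for each $z\in\mathbb Z^2$, and orient the edges of $\mathbb Z^2$ north and east. For each oriented edge $(z,z')$, add a copy of the block with $T^-=T_z$ and $T^+=T_{z'}$, always with the same labelling of the terminals. The graph $G_n$ is periodic. Each block contains $O(K)$ cliques, and each vertex of a clique has at most
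$$\Delta:=n^{1/50}$$
neighbours outside that clique.

### 5.2 Sketch of the proof of Theorem 1

The process is not attractive, so we must control a block $W$ whatever happens around it. A *boundary condition* is a set of outside neighbours of $W$, regarded as infected. A *feedback* is a map from configurations of $W$ to boundary conditions. It defines a finite Markov chain on the configurations of $W$.

A configuration of $W$ is *fresh* if all its vertices are naive, except possibly one infected vertex of $T^-$. A *driven process* is one of the following, started with $W$ fresh:

- the chain defined by a feedback;
- the process on $G_n$, from a configuration with finitely many infected vertices.

*With high probability* (w.h.p.) means with probability $1-o(1)$, uniformly over driven processes. A clique is *burnt* when at least $n^{3/4}$ of its vertices are not naive.

We prove five points. The last two together are Theorem 1.

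**1.** Start the process on $G_n$ from any configuration with finitely many infected vertices. The expected total time for which a vertex is infected is $O(1)$ for a vertex of a clique, and $O(K)$ for a hub.

**2.** Let $(a,b)\in\mathcal K_s$. W.h.p., if $T^-$ is eventually burnt, then so is $T^+$.

**3.** Let $(a,b)\in\mathcal K_e$, and start the process on $G_n$ with finitely many infected vertices. Suppose that $W$ is naive, except for one infected vertex in one terminal. The probability that the other terminal receives its first infection from a vertex of $W$ is $o(1)$, uniformly in the initial configuration.

**4.** On $\mathcal K_s$, the process survives with positive probability.

**5.** On $\mathcal K_e$, the expected number of vertices ever infected is finite.

### 5.3 Proof of 1. in Section 5.2

Fix $t$, and let $f(x)\leq t$ be the expected time for which $x$ is infected during $[0,t]$. This is also the expected number of recoveries of $x$ by time $t$. The number of recoveries exceeds the number of reinfections by at most one, so
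$$f(x)\leq1+\mu\sum_{x'\sim x}f(x').$$
Let $F$ and $F'$ be the suprema of $f$ over clique vertices and over hubs, respectively. Since $\mu m\leq1$, we have $F'\leq1+(K+1)F$. Hence
$$F\leq1+\kappa_*bF+\mu\Delta\big(1+(K+1)F\big).$$
Now $\max_{\mathcal K}\kappa_*b<1$ and $\mu\Delta K\to0$. So $F=O(1)$ and $F'=O(K)$, uniformly in $t$. ∎

### 5.4 Preliminary results on driven processes

#### 5.4.1 A construction by time changes

For a clique $C$ of $W$, let $S_C$, $I_C$ and $R_C$ count its naive, infected and recovered vertices, and let $M_C=I_C+R_C$. A *seed* of $C$ is an infection transmitted to $C$ from outside $C$. An initially infected vertex also counts as a seed. Let $X_C(t)$ be the number of seeds up to time $t$. Define
$$u_C(t)=\int_0^tI_C(s)\,ds,\qquad\tau_C=\inf\{t:u_C(t)\geq L\},\qquad\zeta=\inf\Big\{t:\max_CX_C(t)>\sqrt n\Big\}.$$
We say that $C$ *ignites* at time $\tau_C$. For a $\kappa$-clique, set $u_C^\pm=y_\kappa n\pm n^{9/10}$. For a hub $h$, let $H_h(t)$ be the time for which it is infected during $[0,t]$.

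Take the following independent Poisson processes on $[0,\infty)$. Their points carry independent marks, uniform on $[0,1]$.

| Process | Intensity | Clock | Transitions generated | Acceptance ratio |
|---|---|---|---|---|
| $\mathcal D_C$ | $1$ | $u_C$ | recoveries in $C$ | $1$ |
| $\mathcal A_C$ | $\alpha_C=\lambda\lvert C\rvert$ | $u_C$ | infections within $C$ | $\geq1-M_C/n$ |
| $\mathcal B_e$ | $\lambda q$ | $u_C$ | infections from $C$ to $C'$, for a link $e$ from $C$ to $C'$ of multiplicity $q$ | $\geq1-2M_{C'}/I_C$ |
| $\mathcal B_{h,C}$ | $\lambda m$ | $H_h$ | infections from $h$ to an adjacent clique $C$ | $\geq1-M_C/m$ |

The *acceptance ratio* is the current total rate of the listed transitions, divided by the product of the intensity and the speed of the clock. It is at most $1$ because $\mu\leq\lambda$. The lower bounds count only the edges leading to naive vertices.

When a clock reaches a point, the point is accepted if its mark is at most this ratio. One of the listed transitions is then chosen in proportion to its rate. All other transitions are generated by separate exponential clocks. This gives the law of the driven process.

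We write $\mathcal A_C(u)$ for the number of points of $\mathcal A_C$ in $[0,u]$, and likewise for the other processes. The *threshold* of $C$ is
$$Z_C=\max_{u\geq0}\big(\mathcal D_C(u)-\mathcal A_C(u)\big).$$
Since $\alpha_C\geq a>1$, the gambler's ruin formula gives $\mathbb P(Z_C\geq k)=\alpha_C^{-k}$ for $k\geq0$.

#### 5.4.2 The outbreak in a clique

**Lemma 3.** *W.h.p., the following hold for every clique $C$ of $W$ and every $t<\zeta$.*

*(a) If $t\leq\tau_C$, then $M_C(t)\leq2\sqrt n$.*

*(b) We have $Z_C\leq2L$. If $X_C(t)\leq Z_C$, then $\tau_C>t$. If $X_C(t)>Z_C$ and $t+L<\zeta$, then $\tau_C\leq t+L$.*

*(c) We have $u_C(t)\leq u_C^+$. If $n^{9/10}\leq u_C(t)\leq u_C^-$, then $I_C(t)\geq n^{4/5}$.*

*(d) If $\tau_C+L<\zeta$, then $u_C(\tau_C+L)\geq u_C^-$.*

*(e) If $C$ is a reservoir and $\tau_C+L<\zeta$, then at least $cm$ ports of $C$ begin an infectious period of length at least $3$ during $(\tau_C,\tau_C+L]$.*

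*Proof.* Fix a $\kappa$-clique and drop the index $C$. Every exceptional event below has probability $o(1/K)$, which allows a union bound over the cliques.

Fix $\eta>0$ such that $(1-\eta)a\geq1+2\eta$ on $\mathcal K$. Let $\mathcal A^\eta$ consist of the points of $\mathcal A$ with mark at most $1-\eta$. By Chernoff bounds, outside an event of probability $O(e^{-cL})$,
$$\mathcal A(L)\leq\sqrt n,\qquad\mathcal D(L)\leq2L,\qquad\mathcal A^\eta(u)-\mathcal D(u)\geq\eta u\ \text{ for all }u\geq L.\tag{2}$$
Outside an event of probability $O(Ln^{-1/4})$, all marks of $\mathcal A$ in $[0,L]$ are at most $1-n^{-1/4}$.

(a) This follows from $M(t)\leq X(t)+\mathcal A(u(t))$.

(b) By (2), the maximum defining $Z$ is attained at some $u^*<L$, and $Z\leq2L$. At every time $s$,
$$I(s)\leq X(s)+\mathcal A(u(s))-\mathcal D(u(s)).\tag{3}$$
Suppose that $X(t)\leq Z$. For $s\leq t$, the right-hand side is non-positive whenever $u(s)$ lies in a small interval to the right of $u^*$. The clock advances only while $I\geq1$, so $u(t)\leq u^*<L$.

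Suppose now that $X(t)>Z$ and $t+L<\zeta$. By (a), every point of $\mathcal A$ reached before $\tau\wedge\zeta$ is accepted, so (3) is an equality until then. Hence $I\geq1$ between times $t$ and $\tau\wedge(t+L)$, which gives $\tau\leq t+L$.

(c) Consider the numbers of internal first infections, of internal reinfections and of recoveries. Their compensators are $\lambda\int S\,du$, $\mu\int R\,du$ and $u$. Stop the three associated martingales when $u$ reaches $(y_\kappa+1)n$. Their variances are $O(n)$. By Doob's inequality, their absolute values stay below $n^{2/3}$, outside an event of probability $O(n^{-1/3})$.

Before $\zeta$, seeds contribute at most $\sqrt n$. So, until the martingales are stopped,
$$S(t)=\kappa n-\lambda\int_0^tS\,du+O(n^{2/3}),\qquad R(t)=u(t)-\mu\int_0^tR\,du+O(n^{2/3}).$$
Gronwall's lemma in the variable $u$ gives $S=\kappa ne^{-au/n}+O(n^{2/3})$ and $R=n(1-e^{-bu/n})/b+O(n^{2/3})$. Therefore
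$$I(t)=n\,i_\kappa\big(u(t)/n\big)+O(n^{2/3}).\tag{4}$$
Since $I\geq0$ and $u$ is continuous, (1) and (4) give both claims.

(d) While $u\leq n^{9/10}$, the formula for $S$ gives $M=O(n^{9/10})$, so all points of $\mathcal A^\eta$ are accepted. By (2), we get $I\geq\eta u$ when $L\leq u\leq n^{9/10}$. Together with (1) and (4), this yields
$$\frac{du}{dt}=I\geq c\min(u,\,y_\kappa n-u)\qquad\text{when }L\leq u\leq u^-.$$
The clock therefore crosses $[L,u^-]$ in time $O(\log n)$, which is less than $L$.

(e) We use a second construction of the same process. Give each port $x$ independent exponential variables $w_x$ and $\ell_x$, of rates $\lambda$ and $1$. Infect $x$ from within $C$ when $u$ reaches $w_x$, if $x$ is still naive. Use $\ell_x$ as the length of its first infectious period.

The number of ports with $w_x\leq y_\kappa n/2$ and $\ell_x\geq3$ is binomial, with mean at least $4cm$ for a suitable $c$. So, outside an event of exponentially small probability in $m$, the following holds: if $u$ reaches $y_\kappa n/2$, then by that time at least $2cm$ ports have begun a first infectious period of length at least $3$.

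This statement concerns only the trajectory, so it has the same probability in the first construction. By (d), $u$ reaches $y_\kappa n/2$ by time $\tau+L$. By (a), at most $2\sqrt n\leq cm$ ports have been infected by time $\tau$. ∎

#### 5.4.3 Transmission through links

For a link $e$ from a $\kappa$-clique $C$ to a clique $C'$, let $P_e=\mathcal B_e(y_\kappa n)$. We say that $e$ *fires* if $P_e>Z_{C'}$, and that it is *tied* if $P_e=Z_{C'}$.

**Lemma 4.** *W.h.p., the following hold for every link $e$ of $W$, from $C$ to $C'$.*

*(a) By a time $t<\zeta$, the link has delivered at most $P_e$ seeds to $C'$. It has delivered none if $t\leq\tau_C$.*

*(b) If $\tau_C+L<\zeta\wedge\tau_{C'}$, it has delivered exactly $P_e$ seeds to $C'$ by time $\tau_C+L$.*

*(c) If $e$ fires and $\tau_C+2L<\zeta$, then $\tau_{C'}\leq\tau_C+2L$.*

*Proof.* There are $O(K)$ links, and each $\mathcal B_e$ has intensity $O(L/n)$. So w.h.p. no $\mathcal B_e$ has a point in $[0,n^{9/10}]\cup[u_C^-,u_C^+]$, and all its marks in $[0,u_C^+]$ are at most $1-n^{-1/4}$. Point (a) follows from Lemma 3(c).

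In the situation of (b), all $P_e$ points are reached by time $\tau_C+L$, by Lemma 3(d). At each of them, Lemma 3(a) and (c) show that the acceptance ratio is at least $1-4n^{-3/10}\geq1-n^{-1/4}$. This proves (b). Point (c) follows from (b) and Lemma 3(b). ∎

In an inverting gate with hub $h$, let $\mathcal G_0$ be the set of reservoirs whose link fires. For $1\leq j\leq J$, let $\mathcal G_j$ be the set of reservoirs $C$ such that the link to $C$ is tied, and the first point of $\mathcal B_{h,C}$ lies in $(j-1,j)$ and has mark at most $1/2$.

**Lemma 5.** *W.h.p., all strong links fire, and every gate with parameters $(\kappa,\varphi)$ satisfies the following.*

*(a) If $\Phi_\kappa\geq\varphi+\rho$, all its test links fire.*

*(b) If $\Phi_\kappa\leq\varphi-\rho$, one of its test links is tied. If moreover the gate is inverting, then $|\mathcal G_j|\geq n^c$ for $0\leq j\leq J$.*

*Proof.* The variable $P_e$ is Poisson and independent of $Z_{C'}$. Hence
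$$p_e:=\mathbb P(P_e\leq Z_{C'})=\exp\big(-(1-\alpha_{C'}^{-1})\,\mathbb EP_e\big),\qquad\mathbb P(P_e=Z_{C'})=(1-\alpha_{C'}^{-1})\,p_e .$$
For a strong link, $p_e\leq e^{-cL}$, and a union bound applies. For a test link of multiplicity $q$, we have $\mathbb EP_e=qay_1$ and $\alpha_{C'}\to\kappa a$. Thus $p_e\to0$ and
$$Kp_e=n^{(1-\Phi_\kappa/\varphi)/100+o(1)}.\tag{5}$$
A union bound proves (a).

The test links of a gate have distinct targets, so their pairs $(P_e,Z_{C'})$ are independent. They are also independent of the processes $\mathcal B_{h,C}$. For $1\leq j\leq J$, the condition on $\mathcal B_{h,C}$ in the definition of $\mathcal G_j$ has probability
$$\tfrac12e^{-\lambda m(j-1)}(1-e^{-\lambda m})=n^{-o(1)},$$
because $\lambda m\sim a(\log n)^{-3}$ and $\lambda mJ\sim a\sqrt{\log n}$. Under the hypothesis of (b), the number of tied links and the numbers $|\mathcal G_j|$ are therefore binomial, with means at least a fixed positive power of $n$, by (5). Chernoff bounds and a union bound over $j$ conclude. ∎

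### 5.5 Proof of 2. in Section 5.2

For a gate, write $\tau_{\rm in}$ and $\tau_{\rm out}$ for the ignition times of its entrance and exit.

**Lemma 6.** *W.h.p., every open gate with $\tau_{\rm in}+n^{1/5}<\zeta$ satisfies $\tau_{\rm out}\leq\tau_{\rm in}+n^{1/5}$.*

*Proof.* We work on the events of Lemmas 3 to 5. In an open direct gate all $2K$ links fire, so Lemma 4(c) gives $\tau_{\rm out}\leq\tau_{\rm in}+4KL$. Consider now an open inverting gate, with hub $h$.

**Step 1: a bound on the pressure received by the hub.** Let $t_{-1}=t_0=0$, and $t_j=\inf\{t:H_h(t)\geq j\}$ for $j\geq1$. For $j\geq 0$, on $\{t_{j-1}<\infty\}$, define
$$\Lambda_j=\mu\int_{t_{j-1}}^{t_{j+1}}N_h(t)\,\mathbf 1_{\{h\text{ is not infected at time }t\}}\,dt .$$
While $h$ is not infected, it starts an infectious period of length at least $2$ at rate at least $e^{-2}\mu N_h$. If such a period starts after $t_{j-1}$, then $t_{j+1}$ occurs by its end. So $\mathbb P(t_{j-1}<\infty,\ \Lambda_j>L)\leq\exp(-e^{-2}L)$. Hence, w.h.p.,
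$$\Lambda_j\leq L\quad\text{for all }0\leq j<J\text{ with }t_{j-1}<\infty.\tag{6}$$

**Step 2: the reservoirs sustain the hub.** Let $s_j=\tau_{\rm in}+(3j+1)L$, and note that $s_J+L\leq\tau_{\rm in}+n^{1/5}<\zeta$. We prove by induction that $t_j\leq s_j$ for $0\leq j\leq J$. This is clear for $j=0$. Assume it for some $j<J$. We claim that
$$t_{j-1}\leq\tau_C\leq s_j+L\qquad\text{for all }C\in\mathcal G_j.\tag{7}$$

For $j=0$, this is Lemma 4(c). Let $j\geq1$. A reservoir receives seeds only from its link and from the hub. Up to time $t_{j-1}$, a reservoir $C\in\mathcal G_j$ has received at most $Z_C$ seeds from its link and none from the hub. So $\tau_C>t_{j-1}$, by Lemma 3(b).

For the upper bound, we may assume that $\tau_C>s_j$. By Lemma 4(b), the link has then delivered $Z_C$ seeds by time $s_j$. The first point of $\mathcal B_{h,C}$ has been reached before $t_j\leq s_j$, and it has been accepted by Lemma 3(a). Thus $X_C(s_j)>Z_C$, and Lemma 3(b) proves (7).

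By (7) and Lemmas 3(e) and 5(b), at least $cmn^c$ ports are each infected for at least $3$ units of time during $[t_{j-1},s_{j+1}]$. Suppose that $t_{j+1}>s_{j+1}$. Then $h$ is infected for at most $2$ units of time in this interval. Each of these ports is therefore infected for at least one unit of time while $h$ is not. This gives $\Lambda_j\geq c\mu mn^c>L$, contradicting (6). The induction is complete.

**Step 3: the exit ignites.** Let $C$ be the exit. The number of points of $\mathcal B_{h,C}$ in $[0,J)$ with mark at most $1/2$ is Poisson, with mean $\lambda mJ/2\to\infty$. W.h.p. it exceeds $Z_C$. By Step 2, all these points are reached by time $s_J$. Either $C$ has ignited by then, or they have all been accepted. In both cases $\tau_{\rm out}\leq s_J+L$, by Lemma 3(b). ∎

It remains to control $\zeta$. Each clique receives seeds at rate $O(\Delta)$, whatever the boundary condition. Since $K\Delta n^{1/4}=o(\sqrt n)$, Markov's inequality gives, for every stopping time $\sigma$,
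$$\mathbb P\Big(\sigma<\infty,\ \max_CX_C(\sigma)\leq3L,\ \zeta\leq\sigma+n^{1/4}\Big)=o(1).\tag{8}$$

Let $\sigma$ be the first time at which one of the two terminals ignites or has received $3L$ seeds. Up to time $\sigma$, the expected number of transmissions from the terminals to the interior is at most $2\lambda\Delta L=o(1)$. So w.h.p. the interior stays naive up to $\sigma$. We work on this event and on those of Lemmas 3 to 6.

If $\sigma=\infty$, then $\zeta=\tau_{T^-}=\infty$, and $T^-$ is never burnt, by Lemma 3(a).

If $\sigma<\infty$, then by (8) we may assume that $\zeta>\sigma+n^{1/4}$. By Lemma 3(b), some terminal ignites by time $\sigma+L$. If it is $T^-$, apply Lemma 6 along a branch with four open gates. In either case,
$$\tau_{T^+}\leq\sigma+L+4n^{1/5}.$$
So $\tau_{T^+}+L<\zeta$. By Lemma 3(c) and (d), $I_{T^+}$ then reaches $n^{4/5}$, and $T^+$ is burnt. ∎

### 5.6 Proof of 3. in Section 5.2

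We say that a gate is *crossed at time $\sigma$* if its exit receives its first infection at time $\sigma$, and this infection comes from a vertex of the gate.

**Lemma 7.** *W.h.p., no closed gate is crossed before $\zeta$.*

*Proof.* We work on the events of Lemmas 3 to 5. Let $\sigma$ be the time of the first infection in the exit, and assume that $\sigma<\zeta$.

*Direct gate.* By Lemma 5(b), the test link to some $C'_j$ is tied. Let $U=C_j\cup C'_{j+1}\cup\dots\cup C_K$. If the gate is crossed at time $\sigma$, the first infection in $U$ occurs at some time $\sigma'\leq\sigma$ and is transmitted from $C'_j$. Up to $\sigma'$, all seeds of $C'_j$ come from its test link. By Lemmas 4(a) and 3(b), we get $\tau_{C'_j}>\sigma'$. By Lemma 4(a) again, the strong link from $C'_j$ has delivered no seed by time $\sigma'$. This is a contradiction.

*Inverting gate.* We show that $H_h(\sigma)\leq4L$, outside an event of probability $o(1)$. This suffices, because $\mathcal B_{h,C}$, where $C$ is the exit, has a point in $[0,4L]$ with probability at most $4\lambda mL=o(1)$.

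By Lemma 4(a), the reservoirs and the hub are naive before $\tau_{\rm in}\wedge\sigma$. So the bound holds if $\sigma\leq\tau_{\rm in}+4L$. Otherwise, let $s=\tau_{\rm in}+3L$. All test links fire, so every reservoir $C$ ignites by time $\tau_{\rm in}+2L$. Lemma 3(c) and (d) then give $u_C(\sigma)-u_C(s)\leq2n^{9/10}$. The exit is naive before $\sigma$, so
$$\lambda\int_s^\sigma N_h(t)\,dt\leq2\lambda Kn^{9/10}\leq n^{-1/20}.$$

Now $s$ is a stopping time, and $h$ is infected at rate at most $\lambda N_h$. The probability that $h$ receives an infection after $s$, and before $\lambda\int_s^tN_h$ exceeds $n^{-1/20}$, is at most $n^{-1/20}$. The probability that an infectious period of $h$ in progress at time $s$ lasts until $s+L$ is at most $e^{-L}$. Outside these two events, $H_h(\sigma)\leq4L$. ∎

We now prove point 3. Suppose first that the infected vertex is in $T^-$, so that the process is driven. By point 1,
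$$\mathbb E\sum_CX_C(\infty)\leq1+\sum_C\lambda|C|\Delta\cdot O(K)=O(K^2\Delta)=o(\sqrt n).$$
So $\zeta=\infty$ w.h.p. If $T^+$ receives its first infection from $W$, then the last gate of some branch is crossed. Before that time $T^+$ is naive, so the infection can enter this branch only through $T^-$. Hence each of its four gates is crossed. One of them is closed, and Lemma 7 applies.

Suppose next that the infected vertex is in $T^+$. If $T^-$ receives its first infection from $W$, the interior was infected earlier, so a port of $T^+$ has infected a hub of $W$. By point 1, the expected number of such transmissions is $O(\lambda m)=o(1)$. ∎

### 5.7 Proof of 4. in Section 5.2

Let $(a,b)\in\mathcal K_s$. Let $\mathcal F$ be the set of configurations of a block in which no vertex is infected, $T^-$ is burnt and $T^+$ is not. A block *fails* if its configuration ever belongs to $\mathcal F$.

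By point 1, almost surely every block is free of infection at arbitrarily large times. So if a block does not fail and its terminal $T^-$ is eventually burnt, then so is its terminal $T^+$. Failures of different blocks are dependent, but they satisfy a product bound.

**Lemma 8.** *There is a sequence $\varepsilon_n\to0$ with the following property. Start the process on $G_n$ with finitely many infected vertices, and let $W_1,\dots,W_k$ be vertex-disjoint fresh blocks. They all fail with probability at most $\varepsilon_n^k$.*

*Proof.* Given a feedback, modify it to be empty on $\mathcal F$. This makes every state of $\mathcal F$ absorbing and does not change the probability of hitting $\mathcal F$. By point 2, this probability is at most some $\varepsilon_n=o(1)$, for every feedback and every fresh initial configuration.

Let $\mathcal L_\beta$ be the generator of a block with fixed boundary condition $\beta$. Lemma 9 in Appendix B gives a function $V$ on configurations of a block, with values in $[0,1]$, such that

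- $V=1$ on $\mathcal F$;
- $V\leq\varepsilon_n$ on fresh configurations;
- $\mathcal L_\beta V\leq0$ for every $\beta$.

Let $\xi^i_t$ be the configuration of $W_i$, and let $\pi_i$ be its hitting time of $\mathcal F$. Consider
$$Y_t=\prod_{i=1}^kV\big(\xi^i_{t\wedge\pi_i}\big).$$
A transition changes one vertex, hence at most one factor. If $\beta_i(t)$ is the current boundary condition of $W_i$, the drift of $Y$ is
$$\sum_{i=1}^k\mathbf 1_{\{t<\pi_i\}}\,\mathcal L_{\beta_i(t)}V(\xi_t^i)\prod_{j\neq i}V\big(\xi^j_{t\wedge\pi_j}\big)\leq0 .$$
Thus $\mathbb P(\max_i\pi_i\leq t)\leq\mathbb EY_t\leq\varepsilon_n^k$. Let $t\to\infty$. ∎

Given $A$, choose $z$ far enough to the north-east that no block of the quadrant $z+\mathbb Z_+^2$ meets $A$. There is a path from $A$ to $T_z$ which meets $A$ only at its first vertex and these blocks only at its last. With positive probability, the first transitions of the process are the successive infections along this path. By the Markov property, we may therefore assume that all blocks of the quadrant are fresh and that $T_z$ contains one infected vertex.

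With probability $1-1/a$, we have $Z_{T_z}=0$. By (8) with $\sigma=0$ and Lemma 3, the clique $T_z$ is therefore eventually burnt with probability at least $1-1/a-o(1)$.

Let $\mathcal C\subset\mathbb Z^2$ be the set of sites reached from $z$ by oriented paths whose blocks do not fail. We use the usual contour argument for oriented percolation [Dur84]. If $\mathcal C$ is finite, its outer boundary is a dual circuit around $z$, of some length $k\geq4$. Half of the edges crossed by this circuit leave $\mathcal C$ towards the north or the east, so their blocks fail. The edges of $\mathbb Z^2$ split into four matchings, so at least $k/8$ of these blocks are vertex-disjoint. There are at most $k3^k$ such circuits. By Lemma 8,
$$\mathbb P(|\mathcal C|<\infty)\leq\sum_{k\geq4}k3^k\varepsilon_n^{k/8}=o(1).$$
With positive probability, $T_z$ is eventually burnt and $\mathcal C$ is infinite. Infinitely many terminals are then burnt, and the process survives. ∎

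### 5.8 Proof of 5. in Section 5.2

Let $(a,b)\in\mathcal K_e$. Let $B\subset\mathbb Z^2$ be the finite set of endpoints of edges whose block meets $A$. Let $\sigma_z$ be the first time at which $T_z$ contains an infected vertex. For adjacent sites $z$ and $z'$ with $z'\notin B$, write $z\to z'$ if $T_{z'}$ receives its first infection from the block between $z$ and $z'$.

This block is initially naive, and the infection can enter it only through a terminal. So $z\to z'$ implies $\sigma_z<\sigma_{z'}$. On the event $\{\sigma_z<\sigma_{z'}\}$, the configuration at time $\sigma_z$ satisfies the hypothesis of point 3. Given the past at time $\sigma_z$, the probability of $z\to z'$ is thus at most some $\delta_n=o(1)$.

Fix a path $z_0,\dots,z_k$ with $z_0\in B$ and $z_1,\dots,z_k\notin B$. The event $\{z_0\to\dots\to z_i\}$ is determined at time $\sigma_{z_i}$. Repeated use of the strong Markov property gives
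$$\mathbb P(z_0\to\dots\to z_k)\leq\delta_n^k .$$

Every $z'\notin B$ with $\sigma_{z'}<\infty$ has a neighbour $z$ with $z\to z'$. Only finitely many infections occur in bounded time, so following these arrows backwards leads to $B$. Hence
$$\mathbb E\,\#\{z:\sigma_z<\infty\}\leq|B|\sum_{k\geq0}(4\delta_n)^k,$$
which is finite for large $n$. Every vertex that is ever infected lies in a block which meets $A$ or has a terminal $T_z$ with $\sigma_z<\infty$. This proves point 5, and completes the proof of Theorem 1. ∎

### 5.9 Proof of Theorem 2

Only the second point needs a proof. There we have $0<\mu\leq\mu'<\lambda\leq\lambda'$. Choose $\gamma\in(\mu',\lambda)$. The points $p=(\lambda,\mu)/\gamma$ and $p'=(\lambda',\mu')/\gamma$ are distinct and belong to $\mathcal Q$. Let $\mathcal K_s$ and $\mathcal K_e$ be disjoint closed discs in $\mathcal Q$, centred at $p$ and $p'$.

Set $n=\lfloor1/(\gamma\varepsilon)\rfloor$. As $\varepsilon\to0$, we have $n\varepsilon(\lambda,\mu)\to p$ and $n\varepsilon(\lambda',\mu')\to p'$. For small $\varepsilon$, the graph $G_n$ of Theorem 1 has the required property. ∎

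## Appendices

### A Proof of Proposition 1

Order the states as naive $<$ recovered $<$ infected. Theorem 1 of [Tzi19] states that, if $\lambda\leq\lambda'$, $\mu\leq\mu'$ and $\lambda\leq\mu'$, the two processes can be coupled so that ordered initial configurations stay ordered at all times. This gives the first case.

For $\mu=0$, we recall the argument of [Kuu82, Tzi19]. Let $\ell_x$ be the length of the first infectious period of $x$. For each ordered pair of neighbours $(x,x')$, take an independent exponential variable $w_{x,x'}$ of rate $1$. Call the pair *active* if $w_{x,x'}/\lambda<\ell_x$. In that case, $x$ infects $x'$ a time $w_{x,x'}/\lambda$ after its own first infection, if $x'$ is still naive.

Whatever the reinfection rate, every vertex reached from $A$ by a path of active pairs is eventually infected. When the reinfection rate is $0$, no other vertex is infected. The set of active pairs increases with $\lambda$, which proves the second case. ∎

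### B A common superharmonic function

The following is a standard fact of dynamic programming (see [Put94]).

**Lemma 9.** *Let $(\mathcal L_\beta)$ be a finite family of Markov generators on a finite set $\Omega$, and let $\mathcal F\subset\Omega$. For a map $g$ from $\Omega$ to the set of indices, let $\mathbb P^g$ be the law of the chain which uses the rates of $\mathcal L_{g(\xi)}$ in state $\xi$. There is a function $V:\Omega\to[0,1]$ such that $V=1$ on $\mathcal F$, $\mathcal L_\beta V\leq0$ for all $\beta$, and*
$$V(\xi)\leq\max_g\,\mathbb P^g_\xi(\text{the chain hits }\mathcal F)\qquad\text{for all }\xi\in\Omega.$$

*Proof.* Let $\Gamma$ exceed all total jump rates, and let $r>0$. Map $v\in[0,1]^\Omega$ to the function equal to $1$ on $\mathcal F$ and to $\max_\beta(\Gamma v+\mathcal L_\beta v)/(\Gamma+r)$ elsewhere. This is a contraction of $[0,1]^\Omega$. Its fixed point $V_r$ satisfies $\max_\beta\mathcal L_\beta V_r=rV_r$ outside $\mathcal F$.

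Let $g$ select a maximizing index in each state, and let $\pi$ be the hitting time of $\mathcal F$. By optional stopping,
$$V_r(\xi)=\mathbb E^g_\xi\big[e^{-r\pi}\big]\leq\mathbb P^g_\xi(\pi<\infty).$$
Let $V$ be a subsequential limit of $V_r$ as $r\to0$. It satisfies the stated bound, and $\mathcal L_\beta V\leq0$ outside $\mathcal F$. The last inequality also holds on $\mathcal F$, where $V$ attains its maximum. ∎
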